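\documentclass{amsart}
\usepackage{amsmath,amssymb}
\input xy
\xyoption{all}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}
\title{The number of string C-groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameron, Fernandes and Leemans proved that the number of string C-groups of rank $n-\kappa$ for $S_n$, up to isomorphism and duality, is a constant $c_\kappa$ when $n\geq 2\kappa+3$. We show that in every rank $r=n-\kappa\geq3$ this number is $(\kappa!)^{1/4}\exp(O(\kappa^{1-\theta}))$, where $\theta>0$ is an absolute constant. In particular this gives the growth of $c_\kappa$. We also show that the number is asymptotic to $c_\kappa$ as soon as $r\geq n^{1-\theta}$. Finally, we extend the exact count to $n=2\kappa+2$, where it equals $c_\kappa+\kappa$ for all $\kappa\geq4$. Hence the bound $2\kappa+3$ is optimal.
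\end{abstract}

\maketitle

\noindent\textbf{2020 Math Subj. Class:} 20B30, 52B11, 05A16.

\section{Introduction}

A string C-group is a group together with a sequence of generating involutions, subject to two conditions recalled in Section~\ref{basic}. The length of the sequence is its \emph{rank}. String C-groups are equivalent to abstract regular polytopes~\cite{arp}, so counting them for a given group amounts to counting the regular polytopes with that automorphism group.

By a theorem of Whiston~\cite{W}, the rank is at most $n-1$ for the symmetric group $S_n$. Fernandes and Leemans~\cite{FL} showed that every rank from $3$ to $n-1$ occurs, and settled the ranks $n-1$ and $n-2$. With Mixer they settled the next two~\cite{FLM}. Enumeration in every rank is one of the problems in the survey~\cite{survey}.

Let $\Sigma^\kappa(n)$ be the set of string C-groups of rank $n-\kappa$ for $S_n$, up to isomorphism and duality. Cameron, Fernandes and Leemans~\cite{CFL} proved that $|\Sigma^\kappa(n)|$ takes a constant value $c_\kappa$ for $n\geq2\kappa+3$, and they found $c_1,\ldots,c_7$. Since then, Leemans and Mulpas~\cite{LM} have given a gluing construction for these objects, and Fernandes and Piedade~\cite{FP} have described the other transitive groups of rank at least $n/2$. We know of no earlier estimate for $c_\kappa$, and of no general count below the bound $2\kappa+3$. Our main result covers all ranks.

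\begin{thm}\label{main}
There is an absolute constant $\theta>0$ such that the following hold for $3\leq r<n$ and $\kappa=n-r$.
\begin{itemize}
\item[(a)] Uniformly in $r$, we have $\log|\Sigma^\kappa(n)|=\frac14\log\kappa!+O(\kappa^{1-\theta})$. In particular the same estimate holds for $\log c_\kappa$.
\item[(b)] If $n$ is large enough and $r\geq n^{1-\theta}$, then
$\bigl||\Sigma^\kappa(n)|-c_\kappa\bigr|\leq n^{-r/200}c_\kappa$.
\end{itemize}
\end{thm}

Thus, up to a very small relative error, the count stabilises when the rank is still $o(n)$. We do not know whether $r\to\infty$ is enough for $|\Sigma^\kappa(n)|\sim c_\kappa$, and we have not found an asymptotic formula for $c_\kappa$ itself. The exponent $1/4$ agrees with the subgroup growth conjectured by Baik, Petri and Raimbault~\cite{BPR} for right-angled Coxeter groups, in the case of a fixed string diagram.

Our second result is exact. In Section~\ref{splits} we define certain string C-groups called \emph{ends}. Let $e_d$ be the number of ends of defect $d$, and let $E(x)=\sum_{d\geq0}e_dx^d$.

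\begin{thm}\label{exact}
\begin{itemize}
\item[(a)] $\sum_{\kappa\geq1}c_\kappa x^{\kappa-1}=\frac12\bigl(E(x)^2+E(x^2)\bigr)$.
\item[(b)] $|\Sigma^\kappa(2\kappa+2)|=c_\kappa+\kappa$ for every $\kappa\geq4$.
\end{itemize}
\end{thm}

We prove (b) for $\kappa\geq7$. For $\kappa\in\{4,5,6\}$ it can be read from the computations in~\cite[Table 1]{CFL}, which are reproduced in Table~\ref{values}. Together with that table, (b) shows that $2\kappa+3$ is the least possible bound for every $\kappa\geq2$.

\begin{table}[ht]
\begin{tabular}{|c|ccccccc|}
\hline
$\kappa$&1&2&3&4&5&6&7\\
\hline
$c_\kappa$&1&1&7&9&35&48&135\\
$|\Sigma^\kappa(2\kappa+2)|$&&4&11&13&40&54&142\\
$e_{\kappa-1}$&1&1&6&3&11&19&44\\
\hline
\end{tabular}
\caption{Small values. The entry $142$ and the last row follow from Theorem~\ref{exact}. The others are from~\cite{CFL}.}\label{values}
\end{table}

The paper is organised as follows. Section~\ref{basic} fixes notation. In Section~\ref{splits} we introduce simple splits, a special case of the perfect splits of~\cite{CFL}, and decompose a string C-group that has one into two ends and a path. In Section~\ref{high} we classify the string C-groups of rank at least $n/2+1$ with no simple split. Section~\ref{lower} gives the lower bound for Theorem~\ref{main}, and Section~\ref{upper} gives the upper bound. The two theorems are deduced in Section~\ref{proofs}.

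\section{String C-groups}\label{basic}

A \emph{string group generated by involutions} (sggi) of rank $r$ is a pair $\Gamma=(G,(\rho_0,\ldots,\rho_{r-1}))$, where the $\rho_i$ are involutions generating $G$, and $\rho_i$ commutes with $\rho_j$ whenever $|i-j|\geq2$. The indices are called \emph{labels}. The \emph{dual} is obtained by reversing their order. For a set $I$ of labels, $G_I$ is the group generated by the $\rho_i$ with $i\in I$, and $\Gamma_I$ is the corresponding sggi. The meaning of $G_{<j}$, $G_{\geq j}$ and so on is similar. We call $\Gamma$ a \emph{string C-group} if it has the \emph{intersection property}, namely $G_I\cap G_J=G_{I\cap J}$ for all $I$ and $J$. Induction on~\cite[Proposition 2E16]{arp} gives the following criterion.

\begin{prop}\label{crit}
An sggi is a string C-group if and only if $G_{[a,b-1]}\cap G_{[a+1,b]}=G_{[a+1,b-1]}$ for all labels $a<b$.
\end{prop}

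Our groups act on the right on a set $X$ of size $n$. The \emph{graph} of $\Gamma$ has an $i$-edge $\{v,v\rho_i\}$ whenever $v\rho_i\neq v$. If $G=\Sym(X)$ and $n\neq6$, isomorphism of string C-groups is the same as conjugacy. An orbit is \emph{nontrivial} if it has more than one point. Two $G_I$-orbits have the same \emph{type} if some bijection between them commutes with every $\rho_i$, $i\in I$.

We constantly use the fact that a permutation commuting with a group is determined on an orbit of that group by the image of one point. For instance, if $G_{\leq j}$ is transitive then $G_{\geq j+2}$ is semiregular. In a string C-group, the number of generators of $G_{\geq j+2}$ is then at most the number of prime factors of $n$, counted with multiplicity.

The next result is part of~\cite[Theorem 1.1]{FP}, and rests on~\cite{CFLM1,CFLM2}.

\begin{thm}\label{imprim}
Let $n\geq14$. If a transitive proper subgroup of $S_n$ is the group of a string C-group of rank at least $n/2$, then it has a block system with two blocks or with blocks of size two.
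\end{thm}

\begin{prop}\label{cycle}
Let $H=\langle S\rangle$ contain a transposition (resp.\ a $3$-cycle) with support $C$. If each element of $S$ maps some point of $C$ into $C$, then $H$ contains the symmetric (resp.\ alternating) group of the orbit containing $C$.
\end{prop}
\begin{proof}
As in~\cite[Section 6]{CFL}, call two points equivalent if they are equal or are both moved by a transposition (resp.\ $3$-cycle) of $H$. This is an $H$-invariant equivalence relation, and $H$ contains the symmetric (resp.\ alternating) group of each class. The class containing $C$ is preserved by $S$.
\end{proof}

\begin{prop}\label{types}
Let $\Gamma$ be an sggi with $G$ primitive, and let $[a,b]$ be an interval such that $G_{[a,b]}$ is nontrivial and intransitive. Put $N=\langle\rho_i: i\leq a-2\text{ or }i\geq b+2\rangle$. For each $G_{[a,b]}$-orbit $O$ there is $g\in N$ such that $Og$, which has the same type as $O$, is not preserved by $\rho_{a-1}$ or not preserved by $\rho_{b+1}$.
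\end{prop}
\begin{proof}
Otherwise the sets $Og$, $g\in N$, would form a block system for $G$. They would be singletons or equal to $X$, contrary to the hypothesis.
\end{proof}

In particular the size of a largest $G_{\leq j}$-orbit increases strictly with $j$ until it reaches $n$.

\section{String C-groups having a simple split}\label{splits}

Let $G$ be transitive. A label $i$ is a \emph{simple split} if $\rho_i$ is a transposition $(a,b)$ and there is a partition $X=X_-\cup X_+$, with $a\in X_-$ and $b\in X_+$, such that $G_{<i}$ fixes $X_+$ pointwise and $G_{>i}$ fixes $X_-$ pointwise. The following is a variant of the gluing theorem of Leemans and Mulpas~\cite[Theorem 1.1]{LM}.

\begin{prop}\label{glue}
If a transitive sggi $\Gamma$ has a simple split $i$, then $G=\Sym(X)$. Moreover $\Gamma$ is a string C-group if and only if $\Gamma_{\leq i}$ and $\Gamma_{\geq i}$ are.
\end{prop}
\begin{proof}
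For $m\leq i\leq l$, let $B_m$ be the orbit of $a$ under $G_{[m,i-1]}$, and let $A_l$ be the orbit of $b$ under $G_{[i+1,l]}$. Let $K_m$ and $K'_l$ be the groups that these two induce on $X_-\setminus B_m$ and $X_+\setminus A_l$. By Proposition~\ref{cycle},
\[G_{[m,l]}=K_m\times\Sym(B_m\cup A_l)\times K'_l.\]
If $m<i<l$, an element of $G_{[m,l-1]}\cap G_{[m+1,l]}$ acts on $X_-\setminus B_{m+1}$ as an element of $K_{m+1}$, and on $X_+\setminus A_{l-1}$ as an element of $K'_{l-1}$. So it lies in $G_{[m+1,l-1]}$. Now apply Proposition~\ref{crit}.
\end{proof}

\begin{prop}\label{interval}
The simple splits of a transitive string C-group form an interval.
\end{prop}
\begin{proof}
Let $i<j$ be simple splits, with $\rho_i=(a,b)$ and $X_\pm$ as above. Proposition~\ref{cycle}, applied to $\rho_j$, gives $G_{>i}=\Sym(X_+)$. The group $G_{>i+1}$ fixes $a$ and commutes with $\rho_i$, so it fixes $b$. Hence $c=b\rho_{i+1}\neq b$, and
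\[(b,c)\in\langle\rho_i,\rho_{i+1}\rangle\cap G_{>i}=\langle\rho_{i+1}\rangle.\]
Thus $i+1$ is a simple split.
\end{proof}

An \emph{end} is a transitive string C-group whose only simple split is $0$, considered up to conjugacy. An end of rank $t+1$ and degree $t+d+2$ has \emph{length} $t$ and \emph{defect} $d$.

\begin{prop}\label{pairs}
Up to conjugacy and duality, the string C-groups of rank $r$ for $S_n$ with a simple split correspond bijectively to the unordered pairs of ends whose lengths and defects satisfy $t+t'<r$ and $d+d'=n-r-1$. The number of simple splits is $r-t-t'$.
\end{prop}
\begin{proof}
Let the simple splits form the interval $[i,j]$. The dual of $\Gamma_{\leq i}$, and $\Gamma_{\geq j}$, each acting on its support, are ends of lengths $i$ and $r-1-j$. The graph of $\Gamma$ is recovered by taking their $0$-edges as the first and last edges of a path with labels $i,\ldots,j$. Conversely, by Proposition~\ref{glue}, this construction yields a string C-group from any two ends, and its simple splits are exactly $i,\ldots,j$. Counting points gives $n=r+1+d+d'$.
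\end{proof}

In the rest of this section $\Gamma$ is a string C-group with $G=\Sym(X)$. A label $j\geq1$ is \emph{thin} if $G_{<j}$ has a unique nontrivial orbit $Y$, and $G_{\leq j}$ has a unique nontrivial orbit $Y\cup\{x\}\neq X$, where $x\notin Y$.

Let $j$ be thin. The point $y=x\rho_j$ is fixed by $G_{<j-1}$. The group $G_{>j}$ preserves $Y$. The group $G_{>j+1}$ also preserves $Y\cup\{x\}$, so it fixes $x$, and therefore fixes $Y\cup\{x\}$ pointwise. It follows that $w=x\rho_{j+1}$ lies outside $Y\cup\{x\}$. The permutation $\alpha$ induced by $\rho_{j+1}$ on $Y$ is trivial or has no fixed point.

If $\alpha=1$ we call $j$ a \emph{hinge}. In that case $X\setminus Y$ is the unique nontrivial orbit of $G_{>j}$, and $(\rho_j\rho_{j+1})^2$ is a $3$-cycle on $\{y,x,w\}$. Every generator fixes $y$ or $w$, so Proposition~\ref{cycle} applies to this $3$-cycle.

\begin{prop}\label{three}
If $j$, $j+1$ and $j+2$ are thin, then $j+2$ is a simple split.
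\end{prop}
\begin{proof}
Let $x,x',x''$ be the points added at these labels. The involution $\rho_{j+2}$ is supported on $Y\cup\{x,x',x''\}$ and fixes $Y\cup\{x\}$ pointwise, so it is $(x',x'')$. Moreover $G_{>j+2}$ fixes $Y\cup\{x,x'\}$ pointwise.
\end{proof}

\begin{prop}\label{trick}
Let $j$ be a hinge with $\Alt(Y)\leq G_{<j}$. If $G_{<j}=\Sym(Y)$, or if $\rho_j$ is even, then $j$ is a simple split.
\end{prop}
\begin{proof}
Write $\rho_j=\beta(x,y)$ and put $y'=y\rho_{j-1}\neq y$. The group $G_{\geq j-1}$ contains $3$-cycles on $\{y,x,w\}$ and $\{y',x,w\}$. Hence it contains $(x,y)(y,y')$, and so also $\beta(y,y')$. This last permutation is supported on $Y$ and has the parity of $\rho_j$, so it belongs to $G_{<j}$. By the intersection property it equals $\rho_{j-1}$.

Thus $\beta$ fixes $y'$ and commutes with $\rho_{j-1}$. It also commutes with $G_{<j-1}$, since $\rho_j$ and $(x,y)$ do. As $\beta$ fixes $y$, we get $\beta=1$.
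\end{proof}

Between thin labels, each label uses up two points, in the following sense.

\begin{prop}\label{growth}
Put $q=r-1$ and suppose that $G_{<q}$ is intransitive. Let $0\leq i<q$, and suppose that no label greater than $i$ is thin. Assume that either $i=0$ and $s=2$, or $G_{\leq i}$ has a unique nontrivial orbit, of size $s$. Then $n\geq s+2(q-i)-1$.
\end{prop}
\begin{proof}
Let $T_j$ be the set of types of $G_{\leq j}$-orbits, and put $\Phi_j=1+\sum_{\tau\in T_j}(|\tau|-1)$. Then $\Phi_i=s$ and $\Phi_q=n$. For $j>i$, choose a representative orbit of each type $\tau\in T_j$, and let $k(\tau)$ be the number of $G_{<j}$-orbits in it. For $\sigma\in T_{j-1}$, let $o(\sigma)\geq1$ be the total number of orbits of type $\sigma$ in these representatives. Then
\begin{equation}\label{inc}
\Phi_j-\Phi_{j-1}=\sum_{\tau\in T_j}(k(\tau)-1)+\sum_{\sigma\in T_{j-1}}(o(\sigma)-1)(|\sigma|-1),
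\end{equation}
and the first sum is positive.

Suppose that \eqref{inc} equals $1$, with $j<q$. Then one type $\tau$ has $k(\tau)=2$, and the others have $k=1$. By Proposition~\ref{types}, every type of $T_{j-1}$ occurs in $\tau$. As the second sum vanishes, all nontrivial $G_{\leq j}$-orbits have type $\tau$. If there were only one of them, $j$ would be thin or $G_{\leq j}$ would be transitive. So there are at least two, and we call $j$ \emph{repeating}. If no label is repeating, the proposition follows by summing \eqref{inc}.

If $G_{\leq i}$ has a unique nontrivial orbit, then the $G_{\leq j}$-orbit containing it is alone in its type, so no label is repeating. Thus we may assume that $i=0$. Let $j$ be the last repeating label, so that $\Phi_j=|\tau|\geq j+2$. Consider the first label at which the representatives contain, in all, two $G_{\leq j}$-orbits of type $\tau$. There the second sum in \eqref{inc} is at least $|\tau|-1$. Hence
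\[n\geq2|\tau|+2(q-j-1)-1\geq2q+1.\qedhere\]
\end{proof}

\begin{coro}\label{length}
An end of length $t$ and defect $d$ satisfies $t\leq d+1$.
\end{coro}
\begin{proof}
Let $t\geq1$. By Proposition~\ref{cycle}, each $G_{<j}$ with $j\geq1$ contains the symmetric group of an orbit. In particular $G_{<t}$ is intransitive. Some point moved by $\rho_0$ is fixed by $G_{>0}$, so a thin label would be a hinge, and then a simple split by Proposition~\ref{trick}. Hence no label is thin, and Proposition~\ref{growth} gives $t+d+2\geq2t+1$.
\end{proof}

\section{String C-groups of rank at least $n/2+1$}\label{high}

Throughout this section $q=r-1$. Let $q\geq4$ and $2\leq h\leq q$. We define an sggi $\Lambda_h$ on two \emph{rows} $\{x_1,\ldots,x_q\}$ and $\{x'_1,\ldots,x'_q\}$ by
\begin{gather*}
\rho_0=(x_1,x'_1),\quad\rho_{h-1}=(x_{h-1},x_h),\quad\rho_h=\prod_{i=1}^q(x_i,x'_i),\quad\rho_{h+1}=(x'_h,x'_{h+1}),\\
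\rho_i=(x_i,x_{i+1})(x'_i,x'_{i+1})\quad(1\leq i\leq h-2),\\
\rho_i=(x_{i-1},x_i)(x'_{i-1},x'_i)\quad(h+2\leq i\leq q),
\end{gather*}
where $\rho_{h+1}$ is omitted if $h=q$. Its graph is the following.
$$\xymatrix@-0.5pc{x_1\ar@{-}[r]^1\ar@{=}[d]_0^h&x_2\ar@{.}[r]\ar@{-}[d]^h&x_{h-1}\ar@{-}[r]^{h-1}\ar@{-}[d]^h&x_h\ar@{-}[d]^h&x_{h+1}\ar@{-}[r]^{h+2}\ar@{-}[d]^h&x_{h+2}\ar@{.}[r]\ar@{-}[d]^h&x_q\ar@{-}[d]^h\\
x'_1\ar@{-}[r]_1&x'_2\ar@{.}[r]&x'_{h-1}&x'_h\ar@{-}[r]_{h+1}&x'_{h+1}\ar@{-}[r]_{h+2}&x'_{h+2}\ar@{.}[r]&x'_q}$$

\begin{prop}\label{family}
The $\Lambda_h$ are string C-groups of rank $q+1$ for $S_{2q}$ with no simple split. They give $q-1$ distinct elements of $\Sigma^{q-1}(2q)$.
\end{prop}
\begin{proof}
Put $R_{a,b}=\{x_a,\ldots,x_b\}$ and $R'_{a,b}=\{x'_a,\ldots,x'_b\}$. For $b\leq h-2$, the group $G_{[0,b]}$ is $C_2\wr S_{b+1}$ in its usual action. Proposition~\ref{cycle} gives
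\begin{align*}
G_{[0,h-1]}&=\Sym(R_{1,h}\cup R'_{1,h-1}),\\
G_{[0,b]}&=\Sym(R_{1,b}\cup R'_{1,b})\langle\rho_h\rangle&&(h\leq b),\\
G_{[a,h-1]}&=\Sym(R_{a,h})\times\Sym(R'_{a,h-1})&&(1\leq a<h),\\
G_{[h+1,b]}&=\Sym(R_{h+1,b})\times\Sym(R'_{h,b})&&(h<b),\\
G_{[a,b]}&=(\Sym(R_{a,b})\times\Sym(R'_{a,b}))\langle\rho_h\rangle&&(1\leq a\leq h\leq b).
\end{align*}
Let $g\in G_{[a,b-1]}\cap G_{[a+1,b]}$. We show that $g\in G_{[a+1,b-1]}$.

If $a<h<b$, we may multiply $g$ by $\rho_h$ so that it preserves the rows. It is then supported on $R_{a+1,b-1}\cup R'_{a+1,b-1}$, as required. If $b=h$, then $g$ lies in the stabiliser of $x'_h$ in $G_{[a+1,h]}$, which is $G_{[a+1,h-1]}$. If $b<h$, then $g$ preserves the rows, and fixes $x_a$ when $a\geq1$. Such elements of $G_{[a,b-1]}$ lie in $G_{[a+1,b-1]}$. The cases $a=h$ and $a>h$ are symmetric to these. So Proposition~\ref{crit} applies.

The generator $\rho_h$ is the only one with no fixed point. This determines $h$ and rules out a simple split. As $G_{>0}$ is transitive and $G_{<q}$ is not, no $\Lambda_h$ is isomorphic to the dual of a $\Lambda_{h'}$.
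\end{proof}

\begin{thm}\label{class}
Let $n\geq16$, and let $\Gamma$ be a string C-group for $S_n$ of rank $r\geq n/2+1$ with no simple split. Then $r=n/2+1$ and, up to isomorphism and duality, $\Gamma$ is one of the $\Lambda_h$.
\end{thm}

The theorem follows from Propositions~\ref{notboth} and~\ref{oneside} below. For the rest of the section $\Gamma$ satisfies its hypotheses, so $n\leq2q$.

\begin{prop}\label{notboth}
The groups $G_{<q}$ and $G_{>0}$ are not both transitive.
\end{prop}
\begin{proof}
We begin with a remark on any sggi generating $\Sym(X)$ in which some $\rho_h$ has no fixed point. Call the $h$-edges \emph{rungs}. For an interval $I\ni h$, let $s(I)$ be the size of a largest $G_I$-orbit, which is even.

A \emph{chain} is a sequence of intervals $\{h\}=I_1\subset\cdots\subset I_k$ with $G_{I_k}$ transitive, in which each step adds one label, whose generator fails to preserve some largest orbit of the previous stage. By Proposition~\ref{types}, every initial part of such a sequence extends to a chain. The \emph{jumps} $s(I_{i+1})-s(I_i)$ are at least $2$, so $n\geq2k$. The chain is \emph{tight} if $n=2k$.

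If some stage has two orbits of size at least $4$, then the jump after the last such stage is at least $4$. So in a tight chain, each stage $i\geq2$ has one orbit $O_i$ of size $2i$, and its other orbits are rungs. We also have the following.
\begin{itemize}
\item[(A)] If a tight chain with $k\geq4$ starts at the first or last label $h$, then $\rho_h$ is the only fixed-point-free involution $z'$ that can centralise $G_{I_{k-1}}$.
\end{itemize}
Indeed, $z'$ preserves $O_2,\ldots,O_k$, so it agrees with $\rho_h$ outside $O_2$. The third generator of the chain commutes with $z'$ and $\rho_h$, and maps the rung $O_3\setminus O_2$ into $O_2$. So $z'$ agrees with $\rho_h$ on one rung of $O_2$, and then on the other.

Now suppose that $G_{<q}$ and $G_{>0}$ are transitive. Theorem~\ref{imprim} applies to both.

\emph{Case 1: one of them, say $G_{<q}$, has blocks of size two.}
Then $G_{<q}$ commutes with a fixed-point-free involution $z$, and $\rho_q$ does not. Adjoin $z$ as a generator $\rho_{q+1}$, and take the chain starting at $q+1$. It ends at $[l,q+1]$, where $2(q+2-l)\leq n\leq2q$. So $l\geq2$. Hence $\rho_0$ centralises a transitive group and has no fixed point. Also $\rho_0\neq z$, as $\rho_0$ commutes with $\rho_q$. If $l=2$, the chain is tight, which contradicts (A).

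So $l\geq3$, and $\langle\rho_0,\rho_1\rangle$ is semiregular of order at least $4$. Let $j$ be least with $G_{\leq j}$ transitive. Proposition~\ref{types} gives $n\geq4j$. The semiregular group $T=G_{\geq j+2}$ therefore has at least $n/4-1$ generators. Counting the prime factors of the even number $n$, we find that $n=16$.

Then $|T|\geq8$, so $G_{>j}$ is transitive by Proposition~\ref{types}. Thus $G_{<j}$ is semiregular and intransitive, whence $j\leq3$. Now $T$ has four independent generators and order $16$, so it is elementary abelian and regular. It is therefore its own centraliser. But $\rho_0\notin T$ centralises it, a contradiction.

\emph{Case 2: both have two blocks.}
Describe the block systems of $G_{<q}$ and $G_{>0}$ by functions $f,f':X\to\{\pm1\}$. As $G$ is primitive, $f\neq\pm f'$. For the same reason the function $v\mapsto f(v)f(v\rho_q)$ is not constant. It is invariant under $G_{\leq q-2}$, so that group is intransitive. Dually $G_{\geq2}$ is intransitive. Hence the last stage of any chain contains $[1,q-1]$.

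For $1\leq i\leq q-1$, the generator $\rho_i$ multiplies $(f,f')$ by a pair of signs $\chi_i$. Suppose that all $\chi_i$ are trivial. Then $\rho_0$ reverses the sign of $f$ and $\rho_q$ reverses that of $f'$, so neither has a fixed point. The chain starting at $0$ ends at $[0,q-1]$ and is tight. This contradicts (A), with $z'=\rho_q$.

So some $\chi_h$ is nontrivial, and we consider chains starting at $h$. Let $\varphi$ be the one function among $f$, $f'$, $ff'$ that $\rho_h$ preserves. Every chain has $k\geq q-1$, so all its jumps are $2$, except possibly one jump of $4$. A chain that involves $0$ or $q$ is tight.

Suppose that some $\chi_i\notin\{1,\chi_h\}$. Take a chain, and let $i$ be the first such label added, in a step from $I$ to $I'$. Then $\rho_i$ reverses the sign of $\varphi$, and moves every point off its rung. So all $G_{I'}$-orbits have size at least $4$, and so do all later jumps. Hence $s(I)\geq n-6>n/2$.

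On the other hand, an earlier stage contained in $[1,q-1]$ preserves $\varphi$, so it has $s\leq n/2$. Therefore $I$ contains $0$ or $q$, the chain is tight, and $I'$ is its last stage. Up to duality, $I=[0,q-2]$ and $i=q-1$. The stage before $I$ has $s=n-4>n/2$, so it is $[0,q-3]$. But then $\rho_i$ preserves $O_{k-2}$ and $O_{k-3}$, and hence a rung, a contradiction.

Thus all $\chi_i$ lie in $\{1,\chi_h\}$. Then $G_{[1,q-1]}$ preserves $\varphi$ and is intransitive, so every chain is tight. We claim that some chain passes through $[1,q-1]$. By duality, it suffices to show that from a stage $[1,b]$ with $b<q-1$ we can add $b+1$. If $b\geq2$, then $O_b$ is preserved by $G_{\geq b+2}$, so it is not preserved by $\rho_{b+1}$, because $G_{>0}$ is transitive. If $b=1$ and $\rho_2$ preserved every rung, then $\rho_2$ would be $1$ or $\rho_1$, according to $\chi_2$. This proves the claim.

Up to duality, the stage before $[1,q-1]$ is $[1,q-2]$. Its orbits are $O=O_{q-2}$ and two rungs $C_0$ and $C_1$, where $\rho_{q-1}$ preserves $C_0$ and maps a point of $C_1$ into $O$. By transitivity, neither $\rho_0$ nor $\rho_q$ preserves $C_0$. Since $\rho_q$ preserves $O$, it swaps $C_0$ and $C_1$. It also permutes the orbits of the intransitive group $G_{\leq q-2}$, so $C_0\cup C_1$ is one of those orbits.

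If $v\in C_0$ and $v\rho_0\in C_1$, then $v\rho_0\rho_{q-1}=v\rho_{q-1}\rho_0\notin O$. Such a point $v$ exists, so $\rho_{q-1}$ maps exactly one point of $C_1$ into $O$. Hence $\rho_{q-1}$ does not commute with $\rho_h$, and $h=q-2$. But then $\rho_0$ commutes with $\rho_h$, so $C_0\rho_0=C_1$, and no point of $C_1$ is mapped into $O$. This is a contradiction.
\end{proof}

\begin{prop}\label{hinge}
If $j$ is a hinge, then $|Y|\geq2j+1$.
\end{prop}
\begin{proof}
By Proposition~\ref{cycle}, $G_{>0}$ contains the alternating group of an orbit. So it is intransitive, by Theorem~\ref{imprim}. If no label in $[1,j]$ is thin for the dual, the dual of Proposition~\ref{growth} gives $n\geq|X\setminus Y|+2j+1$, as required.

Suppose that $m\in[1,j]$ is thin for the dual. It is a hinge for the dual, since $\rho_{m-1}$ fixes $x$. If $m=j$, then $\rho_j$ is supported on $\{x,y\}$, and $j$ is a simple split. If $m<j$, then $G_{<j}$ contains $(\rho_{m-1}\rho_m)^2$ and $G_{>m}$ contains $(\rho_j\rho_{j+1})^2$. By Proposition~\ref{cycle}, each of these groups contains the alternating group of its nontrivial orbit. If $\rho_j$ is even, Proposition~\ref{trick} shows that $j$ is a simple split. If $\rho_j$ is odd, then $G_{>m}$ is the full symmetric group of its orbit, and the dual of Proposition~\ref{trick} shows that $m$ is a simple split. Each case contradicts our hypothesis.
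\end{proof}

\begin{prop}\label{oneside}
If $G_{<q}$ is intransitive, then $n=2q$ and $\Gamma$ is isomorphic to some $\Lambda_h$.
\end{prop}
\begin{proof}
Proposition~\ref{growth} with $i=0$ shows that there is a thin label. Let $j$ be the last one. The same proposition gives $n\geq|Y|+2(q-j)$, so $|Y|\leq2j$. By Proposition~\ref{hinge}, $\alpha$ has no fixed point.

For $1\leq m\leq j$, let $C_m$ be the orbit of $y$ under $\langle\alpha,\rho_m,\ldots,\rho_{j-1}\rangle$. It has even size and is fixed pointwise by $G_{\leq m-2}$. If $C_m=C_{m+1}$, this set is $G_{<j}$-invariant, so it equals $Y$, and then $\rho_0=1$. So the inclusions $C_j\subset\cdots\subset C_1$ are strict. It follows that $|Y|=2j$ and $n=2q$, and that each $C_m\setminus C_{m+1}$ is a single $\alpha$-orbit $\{x_m,x'_m\}$, where $C_{j+1}=\emptyset$.

We may choose the notation so that $x_j=y$, and $\rho_m$ maps $x_m,x'_m$ to $x_{m+1},x'_{m+1}$ for $1\leq m<j$. We also have $\rho_0=(x_1,x'_1)$. Put $R=\{x_1,\ldots,x_j\}$ and $R'=R\alpha$. The $G_{>0}$-orbit of $y$ contains $Y$, so $G_{>0}$ is transitive. It is imprimitive by Theorem~\ref{imprim}.

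Suppose that $G_{[1,j]}$ is transitive on $Y\cup\{x\}$. A block containing $x$ has size $1$, $j+1$ or $2j+1$, so this action is primitive. As $G_{[1,j]}$ fixes all other points, a nontrivial block of $G_{>0}$ through $y$ contains $Y\cup\{x\}$. That block is then preserved by every generator of $G_{>0}$, which is impossible.

So $R\cup\{x\}$ and $R'$ are orbits of $G_{[1,j]}$. For $2\leq m\leq j$, the generator $\rho_m$ commutes with $\rho_0$, so it fixes $x_1$. It therefore fixes all $x_i$ and $x'_i$ with $i<m$. Thus $\rho_0,\ldots,\rho_j$ are as in $\Lambda_{j+1}$, with $x_{j+1}=x$.

Consider the equivalence relation of Proposition~\ref{cycle} defined by the transpositions of $G_{>0}$. Let $B$ be the class containing $R\cup\{x\}$. Then $B'=B\rho_{j+1}$ contains $R'\cup\{w\}$. Both classes are preserved by all generators of $G_{>0}$ other than $\rho_{j+1}$. Since $G_{>0}\neq G$, they are distinct, and they partition $X$. In particular $\rho_{j+1}$ has no fixed point.

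For $l\geq j$, let $A_l$ be the $G_{\leq l}$-orbit of $y$. It is fixed pointwise by $G_{\geq l+2}$. The sizes of $A_{j+1},\ldots,A_q$ are even and increase strictly from $2j+2$ to $2q$. So each step adds a single $(j+1)$-edge. Consequently, for $l\geq j+1$, every $G_{\leq l}$-orbit other than $A_l$ is a $(j+1)$-edge. For $l\geq j+2$ the generator $\rho_l$ preserves $B$, so it is supported on $A_l\setminus A_{l-2}$. Hence $\rho_{j+2}$ is a transposition moving $w$, and each later generator swaps the last two edges added. So $\Gamma$ is $\Lambda_{j+1}$.
\end{proof}

\section{A lower bound}\label{lower}

\begin{prop}\label{low}
For large $\kappa$ and all $r\geq3$, we have $|\Sigma^\kappa(\kappa+r)|\geq(\kappa!)^{1/4}\kappa^{-O(1)}$, uniformly in $r$.
\end{prop}
\begin{proof}
Write $\kappa=k+5e$, with $0\leq e\leq11$ and $k\equiv7\pmod{12}$. On a set $\Omega$ of size $\kappa+3$, let $\rho_1$ and $\rho_2$ have as their graph a disjoint union of alternating paths: one with $3$ points, one with $k$ points, and $e$ with $5$ points. Both involutions are even. Let the first path be $a,b,c$, with $a\rho_2=b$ and $b\rho_1=c$. Let $c'$ be the end of the long path fixed by $\rho_2$.

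We define $\rho_0$, commuting with $\rho_2$, as follows. It swaps $c$ and $c'$. It swaps one $2$-edge of each $5$-point path with a $2$-edge of the long path, in a way fixed in advance. If $r\geq4$, it also swaps the two ends of one further $2$-edge of the long path, fixed in advance. Next, fix $2s=\kappa/2-O(1)$ other $2$-edges of the long path. On these, $\rho_0$ is any involution that commutes with $\rho_2$ and preserves none of them. It fixes all remaining points. There are $(2s)!/s!\geq(\kappa!)^{1/4}\kappa^{-O(1)}$ choices. The permutation $\rho_0$ is odd if $r=3$ and even otherwise.

The group $G_{\leq2}$ is transitive on $\Omega$. The element $\sigma=\rho_1\rho_2$ has odd order, and $\sigma^{5k}$ is a $3$-cycle on $\{a,b,c\}$. By Proposition~\ref{cycle}, $G_{\leq2}$ is $\Sym(\Omega)$ if $r=3$, and $\Alt(\Omega)$ otherwise.

To check the intersection property in rank $3$ we use the argument of~\cite{CO}. If $G_{[0,1]}\cap G_{[1,2]}\neq\langle\rho_1\rangle$, it contains a nontrivial power $g$ of $\sigma$. Having odd order, $g$ is a rotation in both dihedral groups, so $\langle g\rangle$ is normal in $G_{\leq2}$. But $g$ fixes $a$, so $g=1$, a contradiction.

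If $r\geq4$, add a point $a'$ and put $\rho_3=(a,a')$. Let $D'$ be the group induced by $G_{[1,2]}$ on $\Omega\setminus\{a,b,c\}$, and let $\rho'_2$ be the odd permutation $\rho_2(a,b)$. Then
\[G_{[2,3]}=\Sym\{a',a,b\}\times\langle\rho'_2\rangle,\qquad G_{[1,3]}=\Sym\{a',a,b,c\}\times D'.\]
The intersections of these groups with $\Alt(\Omega)$ have orders $2$ and $3|D'|$. As $3\nmid|D'|$, these are the orders of $\langle\rho_2\rangle$ and $G_{[1,2]}$. So $\Gamma_{\leq3}$ is a string C-group, by Proposition~\ref{crit}. Attaching at $a'$ a path with labels $4,\ldots,r-1$ gives a string C-group for $S_{\kappa+r}$, by Proposition~\ref{glue}.

A permutation that commutes with $\rho_1$ and $\rho_2$ fixes the long path pointwise. So different choices of $\rho_0$ give non-conjugate string C-groups. Duality at most halves their number.
\end{proof}

\section{String C-groups having at most one simple split}\label{upper}

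Let $F(\kappa,r)$ be the number of conjugacy classes of string C-groups of rank $r$ for $S_{\kappa+r}$ with at most one simple split.

\begin{thm}\label{up}
There are absolute constants $\theta\in(0,1)$ and $C$ such that, with $n=\kappa+r$,
\[F(\kappa,r)\leq(\kappa!)^{1/4}\,n^{-r/100}\exp(Cn^{1-\theta}).\]
\end{thm}

We attach a weight $b$ to each such $\Gamma$, and show that $b$ is at least about $1.1r$. We then show, by an encoding, that each unit of weight costs a factor of nearly $n^{1/4}$.

We may assume that $n$ is large. Put $L=\lceil n^\eta\rceil$, where $0<\eta\leq1/3$ will be chosen at the end. Implied constants do not depend on $\eta$. We say \emph{few} for $O(n/\sqrt L)$, and call a factor \emph{negligible} if it is $\exp(O(nL^{-1/4}\log n))$. In particular, listing few labels or points costs a negligible factor.

\subsection{Atoms}

Put $\rho_r=1$, and $G_{\leq j}=1$ for $j<0$. For $j\leq r$, a \emph{$j$-node}, or node of \emph{level} $j$, is a $G_{\leq j}$-orbit. Nodes of different levels are regarded as different. The \emph{children} of a $j$-node are the $(j-1)$-nodes it contains. The generator $\rho_j$ permutes its grandchildren, preserving types, and connects its children. A $j$-node with $k$ children accounts for $k-1$ \emph{merges} of level $j$. Thus a node $O$ and its descendants account for $|O|-1$ merges.

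A node is \emph{large} if it has at least $L$ points, and \emph{small} otherwise. The large nodes form a rooted tree with at most $n/L$ leaves. A large node is \emph{branching} unless it has exactly one large child. There are $O(n/L)$ branching nodes, and they have $O(n/L)$ large children in all. We note the following.
\begin{itemize}
\item[(B)] If a large node $O$ has no small child and its parent is not branching, then its parent equals $O$ as a set.
\end{itemize}
Indeed, the children of $O$ are then the only large grandchildren of the parent, so the next generator preserves $O$.

An \emph{atom} is a small node with a large parent. The atoms partition $X$. The \emph{ports} of a large node are its small grandchildren. The ports of an atom $P$ of level $\ell$ are its children, which are ports of its parent, and $P$ itself, which is a port of its grandparent. We say that these ports have labels $\ell+1$ and $\ell+2$ respectively. There are at most $2n$ ports in all, and $\rho_j$ permutes those of label $j$.

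Let $\mathcal H$ consist of the root, the branching nodes, and the nodes with at least $L$ ports. Then $|\mathcal H|=O(n/L)$, and the other large nodes form $O(n/L)$ paths in the tree. By averaging, there is an integer $D$ with $2\leq D\leq\sqrt L$ such that few points lie in atoms whose parents are at distance $D$ or $D+1$ from $\mathcal H$. The large nodes at distance at most $D$ from $\mathcal H$ are \emph{core} nodes, and there are few of them. An atom is \emph{heavy} if its parent is a core node, and \emph{light} otherwise.

The parent and grandparent of a light atom lie outside $\mathcal H$. Suppose that a port of a light atom is mapped to a port of a heavy atom. The two parents cannot be siblings, since both would then be core nodes. So they are adjacent, at distances $D+1$ and $D$ from $\mathcal H$. Hence there are few such \emph{mixed} pairs of ports.

A \emph{link} is an $\ell$-node of size $2$ fixed pointwise by $G_{<\ell}$. A \emph{path} is an $\ell$-node that is fixed pointwise by $G_{\leq\ell-2}$ and whose graph is a path with labels $\ell,\ell-1,\ell,\ldots,\ell$. Its children are two singletons and some links. A \emph{ladder} is a pair of heavy atoms of level $\ell$ that are paths with at least four points and are swapped by $\rho_{\ell+2}$. A heavy atom is \emph{regular} if it is a link or belongs to a ladder. All other atoms, including the light ones, are \emph{irregular}.

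We now designate some ports as \emph{special}. All ports of a light atom are special. Let $P$ be an irregular heavy atom of level $\ell$. Its children that are not links are special. If all its children are links, we choose one of them to be special. Its other children are \emph{ordinary}. The port $P$ is special too, unless $P$ is a path preserved by $\rho_{\ell+2}$, in which case we call $P$ \emph{closed}.

For an irregular atom $P$, let $\omega(P)$ be the number of points in its special children, and let $p(P)\geq2$ be its number of special ports. Define
\[\delta(P)=\begin{cases}\omega(P)+4-2p(P)&\text{if $P$ is heavy,}\\ \omega(P)=|P|&\text{if $P$ is light.}\end{cases}\]
The \emph{weight} $b$ is the sum of $\delta(P)$ over all irregular atoms.

\begin{prop}\label{delta}
If $P$ is an irregular heavy atom of level $\ell$, then $\delta(P)$ is at least the number of merges of level at most $\ell-2$ inside $P$. Moreover, the sum of $\omega(P)$ over all irregular atoms is $O(b+n/\sqrt L)$.
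\end{prop}
\begin{proof}
A closed atom has $\delta=\omega=2$ and no such merges. Suppose that $P$ is not closed, and has $k$ children and $k'$ grandchildren. Then $\delta(P)=|P|-2(k-1)$. Since $\rho_\ell$ connects the children, $k-1\leq k'/2$. So $\delta(P)\geq|P|-k'$, which is the first assertion. If $\delta(P)=0$, then $G_{\leq\ell-2}$ is trivial on $P$, and the $\ell$-edges cover $P$ and form a tree on the children. So $P$ is a path.

Let $Q$ be a child that is neither a singleton nor a link. Then $\rho_{\ell-1}$ maps each point of $Q$ fixed by $G_{\leq\ell-2}$ to one that is not. So $Q$ contains at least $|Q|/4$ merges of level at most $\ell-2$. Such children therefore have at most $4\delta(P)$ points in all. In a spanning tree on the children, the degree of a child is at most its size. So at most $2+4\delta(P)$ children are singletons. This gives $\omega(P)\leq8\delta(P)+4$.

It remains to count the irregular atoms with $\delta=0$. Such an atom is a path that is not a link, is not closed, and is not in a ladder. As a port, it either belongs to a mixed pair or is mapped to a child $Q$, of the kind just considered, of a heavy atom. So there are $O(b+n/\sqrt L)$ of them.
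\end{proof}

\begin{prop}\label{weight}
We have $b\geq\frac{11}{10}r-O(n/\sqrt L)$.
\end{prop}
\begin{proof}
Call a label $j\geq1$ \emph{slim} if there is exactly one merge of level $j$ and it involves a singleton. In that case, Proposition~\ref{types} shows that all nontrivial $G_{<j}$-orbits have the same size, and that one of them gains a point. Hence, if $j$ and $j+1$ are slim, then $j$ is thin. By Proposition~\ref{three}, five consecutive slim labels would give two simple splits. So at least $r/5-1$ labels are not slim.

Call $j$ \emph{clean} if $j>L$, the group $G_{<j}$ is intransitive, and no core node has level $j$, $j+1$ or $j+2$. All but few labels are clean.

Give each light atom one token for itself and one for each merge inside it. Give each heavy atom of level $\ell$ one token for each merge of level at most $\ell-2$ inside it. By Proposition~\ref{delta} there are at most $b$ tokens. If $j$ is clean, each merge of level $j$ has its own token. This is because the merges of a large $j$-node correspond to its small children, which are light atoms, and no heavy atom has level $j$ or $j+1$.

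For clean $j$, a largest $G_{<j}$-orbit is large, and by Proposition~\ref{types} some such orbit takes part in a merge. So there is a light atom $P_j$ of level $j-1$, and we set aside the token it holds for itself. If $j$ is not slim, then either there is a second merge of level $j$, or there is a merge inside $P_j$. This selects a token that has not been set aside, and no token is selected more than twice. Hence $b\geq r+r/10-O(n/\sqrt L)$.
\end{proof}

\subsection{Two counting results}

\begin{prop}\label{extend}
Given the type of one child, there are at most $L^{3s}$ possible types for a small node with at most $s$ points.
\end{prop}
\begin{proof}
We build a $j$-node from the given child by a recursive procedure. Choose a $(j-2)$-node $\sigma$ of the part already built on which $\rho_j$ is not yet defined. Record the image of one of its points, either as an existing point or as ``new''. In the first case $\rho_j$ is determined on $\sigma$. In the second case, create a copy $\sigma\rho_j$ of $\sigma$ and, if $j\geq1$, call the procedure to extend this copy to its $(j-1)$-node. Repeat until $\rho_j$ is defined everywhere.

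Each record has at most $L$ values. There are at most $s$ calls, since each call but the first follows the creation of a point. A call that builds a node with $k'$ grandchildren makes at most $k'$ records. The numbers $k'-1$ add up to at most twice the number of merges. So there are at most $3s$ records.
\end{proof}

The next inequality is the source of the main term.

\begin{prop}\label{ineq}
Let $u_\ell,v_\ell,w_\ell$ $(\ell\in\mathbb Z)$ be nonnegative integers, almost all zero. Put $z_\ell=u_\ell+w_\ell$ and $t_\ell=z_\ell+v_\ell$. Then
\[\prod_\ell\binom{v_\ell}{w_\ell}\frac{z_\ell!^2\,(u_\ell+v_{\ell+1})!}{u_\ell!^2\,w_\ell!}\leq\Bigl(\sum_\ell t_\ell\Bigr)!.\]
\end{prop}
\begin{proof}
Vandermonde's identity gives $\binom{z_\ell}{u_\ell}\binom{v_\ell}{w_\ell}\leq\binom{t_\ell}{z_\ell}$. So the left side is at most
\[\prod_\ell\frac{t_\ell!\,(u_\ell+v_{\ell+1})!}{v_\ell!\,u_\ell!}=\prod_\ell t_\ell!\binom{u_\ell+v_{\ell+1}}{u_\ell}.\]
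Take a word in which the letter $\ell$ occurs $t_\ell$ times. For each $\ell$, choose disjoint sets $U_\ell$ and $V_\ell$ of its occurrences, of sizes $u_\ell$ and $v_\ell$. Rearranging the letters within each $U_\ell\cup V_{\ell+1}$ gives $\prod\binom{u_\ell+v_{\ell+1}}{u_\ell}$ distinct words. This is at most the total number $(\sum t_\ell)!/\prod t_\ell!$ of such words.
\end{proof}

We also need two standard estimates. The generating functions $e^{x+x^2/2}$ and $e^{2x+x^2}$, evaluated at $\sqrt z$ and $\sqrt{y/4}$, show that the numbers of solutions of $g^2=1$ in $S_z$ and in $C_2\wr S_{y/2}$ are at most
\begin{equation}\label{inv}
(z!)^{1/2}e^{O(\sqrt z)}\qquad\text{and}\qquad(y!)^{1/4}e^{O(\sqrt y)}.
\end{equation}

\subsection{The proof of Theorem~\ref{up}}

Fix the weight $b$. Call a factor \emph{cheap} if it is $L^{O(b)}$ times a negligible factor. By Proposition~\ref{delta}, making $L^{O(\omega(P))}$ choices for each irregular atom $P$ is cheap. We encode $\Gamma$ in five steps.

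\emph{Step 1: the lists of atoms.}
At level $\ell$, let there be $u_\ell/2$ heavy links, $w_\ell/4$ ladders and $m_\ell$ irregular heavy atoms. Let the ladders have $2\gamma_\ell$ link children in all. Few levels contain heavy atoms, so recording these numbers has negligible cost.

A \emph{marking} of $\Gamma$ orders the objects of each of these three kinds at each level. It also chooses a point of each heavy link, and one of the four end points of each ladder. The number of markings is
\begin{equation}\label{marks}
\prod_\ell(u_\ell/2)!\,2^{u_\ell/2}\,(w_\ell/4)!\,4^{w_\ell/4}\,m_\ell!\ \geq\ \prod_\ell(u_\ell!)^{1/2}(w_\ell!)^{1/4}m_\ell!.
\end{equation}
We shall encode $\Gamma$ together with a marking. As $\Sym(X)$ has trivial centre, different markings give different codes.

The large nodes that are not core nodes form $O(n/L)$ paths in the tree. By (B), the nodes with a small child form a lower segment of each of these. List the light atoms segment by segment, and within a segment by level. Within a segment, the level increases by $0$ or $1$ from one atom to the next. So recording the levels of the light atoms is cheap.

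\emph{Step 2: their shapes.}
Let $v_\ell$ be the number of points in the link children of ladders and in the ordinary children of irregular atoms, at level $\ell$. Then $v_\ell\geq4\gamma_\ell$. The number of choices for the lengths of the ladders at level $\ell$ is at most
\[\binom{\gamma_\ell}{w_\ell/4}\leq\binom{v_\ell}{w_\ell}^{1/4}.\]
The marking now numbers the points of the regular atoms.

In an irregular atom $P$ of level $\ell$, the $\ell$-edges join the ordinary children into maximal sequences, which we call \emph{runs}. Each run is joined to a special child, so there are at most $\omega(P)$ runs. Number the points of $P$ run by run, in order along each run, and then number the remaining points. Record the lengths of the runs, the partition of the remaining points into children, which special ports are links, and whether $P$ is closed. This is cheap.

\emph{Step 3: the action on ports.}
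The mixed pairs are listed at negligible cost. Any other port of a light atom is mapped to a port of a light atom fewer than $L$ places away in the list. So recording these images is cheap. The images of the ports that are ladder atoms or closed atoms are already known.

Let $M_j$ be the number of remaining ports of label $j$ of heavy atoms. We record the involution that $\rho_j$ induces on them, treating those in mixed pairs as fixed. For the ports that are links we record the action on points as well. Apart from special ports, there are $z_\ell=u_\ell+w_\ell$ singletons of label $\ell+1$, and $(u_\ell+v_{\ell+1})/2$ links of label $\ell+2$. Few $M_j$ are nonzero and $\sum M_j\leq2n$, so $\sum\sqrt{M_j}=O(nL^{-1/4})$. By \eqref{inv}, up to a cheap factor, the number of choices is at most
\[\prod_\ell(z_\ell!)^{1/2}\bigl((u_\ell+v_{\ell+1})!\bigr)^{1/4},\]
multiplied by $M_j^{1/2}$ for each special port of label $j$ of a heavy atom. An irregular heavy atom $P$ of level $\ell$ thus contributes at most $(M_{\ell+1}+M_{\ell+2})(2n)^{p(P)/2-1}$.

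\emph{Step 4: the interiors of the atoms.}
Suppose that the type of one child of an irregular atom $P$ is known. Shorten each run of $P$ to a single link. This gives a transitive action, still satisfying the commuting relations, on at most $3\omega(P)$ points and with the same types of children. The proof of Proposition~\ref{extend} applies to it. Restoring the runs and numbering the points, we find $L^{O(\omega(P))}$ possibilities for the action of $\rho_0,\ldots,\rho_\ell$ on $P$. The same bound holds if the type of $P$ itself is known.

Join two atoms if a port of one is mapped to a port of the other. By the previous paragraph, once we know the type of one atom in each component, it is cheap to describe all the atoms.

There are at most $n/L$ components. To see this, let $P$ be an atom with parent $O$. If $O$ has no large child, then all its children lie in the component of $P$. Otherwise, a shortest sequence of adjacent children leading from $P$ to a large child shows that this component contains an atom of lower level. By induction on the level, every component covers at least $L$ points.

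A generator that maps an atom of level $\ell$ outside its component has label at least $\ell+3$. It therefore maps that atom onto an atom of the same type. As $G$ is transitive, we can pass from component to component by naming at most $n/L$ pairs of atoms of equal type. We start from an atom of level less than $L$, which exists by Proposition~\ref{types}. Applying Proposition~\ref{extend} at most $L$ times, we see that there are at most $L^{3L^2}$ choices for its type. These costs are negligible.

Finally, for each special port and each closed atom, record the image of one point under the corresponding generator. There are fewer than $L$ choices each time, so this is cheap. We now know $\rho_j$ on every small $(j-2)$-node.

\emph{Step 5: the action on large nodes.}
Call a large $(j-2)$-node $\sigma$ \emph{recorded} if it has a small child, or is not a $G_{\leq j+1}$-orbit, or equals $X$. For each recorded node we give the image under $\rho_j$ of one point.

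If $\sigma$ has a light child, then its parent and grandparent are not branching, so $\rho_j$ preserves $\sigma$. It then permutes the small children of $\sigma$, of which there are fewer than $L$. Taking the point in one of them, we have at most $L^2$ choices. Any other recorded node is a core node, or equals $X$, or, by (B), has a branching node among its three nearest ancestors. There are few of these, and we list them with their data. So this step is cheap.

We check that these data determine $\Gamma$. Let $\rho'_j$ agree with $\rho_j$, except that it is trivial on the large $(j-2)$-nodes that are also $G_{\leq j}$-orbits. By induction, $\langle\rho'_0,\ldots,\rho'_j\rangle$ has the same orbits as $G_{\leq j}$. Moreover $\rho_j$ commutes with $\rho'_i$ for $i\leq j-2$, because it preserves the set on which $\rho_i$ was altered.

Suppose that $\rho'_0,\ldots,\rho'_{j-1}$ are known. Then the data determine $\rho_j$ on each recorded $(j-2)$-node, and $\rho_j$ preserves the other large $(j-2)$-nodes. So we know the $G_{\leq j}$-orbits, and hence $\rho'_j$. In this way we find every $\rho'_j$, and we find $\rho_j$ except on unrecorded nodes.

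Now work downwards in $j$, and let $\sigma$ be an unrecorded large $(j-2)$-node. It is a $G_{\leq j}$-orbit other than $X$. By Proposition~\ref{types}, there is $g\in G_{\geq j+2}$ such that $\sigma g$ is not preserved by $\rho_{j+1}$. Then $\sigma g$ is recorded. Since $g$ is known and commutes with $\rho_j$, this determines $\rho_j$ on $\sigma$.

\emph{The count.}
We divide the number of codes by \eqref{marks}. Since $M^m/m!\leq L^me^{M/L}$, the product $\prod_\ell(M_{\ell+1}+M_{\ell+2})^{m_\ell}/m_\ell!$ is cheap. Let $s$ be the sum of $\omega(P)$ over all irregular atoms. In the notation of Proposition~\ref{ineq} we have $\sum t_\ell=n-s$. Also $(n-s)!\leq n!\,(e/n)^s$. So, up to a cheap factor, the number of conjugacy classes of weight $b$ is at most the largest value of
\[(n!)^{1/4}\,n^{-s/4}\prod_{P\text{ irregular, heavy}}n^{p(P)/2-1}.\]
By the definition of $\delta$, this expression equals $(n!)^{1/4}n^{-b/4}$.

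Choose $\eta$ so small that the accumulated factor $L^{O(b)}$ is at most $n^{b/100}$. Summing over $b$ and using Proposition~\ref{weight}, we find that $F(\kappa,r)$ is at most $(n!)^{1/4}n^{-0.264r}$ times a negligible factor. As $n!\leq\kappa!\,n^r$, Theorem~\ref{up} follows with $\theta=\eta/5$.\qed

\section{The proofs of Theorems~\ref{main} and~\ref{exact}}\label{proofs}

Let $p_\kappa(s)$ be the number of unordered pairs of ends with $d+d'=\kappa-1$ and $t+t'+1=s$. Let $N(\kappa,r)$ be the number of elements of $\Sigma^\kappa(\kappa+r)$ with no simple split. For $n=\kappa+r\neq6$, Proposition~\ref{pairs} gives
\begin{equation}\label{sum}
|\Sigma^\kappa(n)|=N(\kappa,r)+\sum_{s\leq r}p_\kappa(s).
\end{equation}
It also gives $p_\kappa(s)\leq F(\kappa,s)$, and clearly $N(\kappa,r)\leq F(\kappa,r)$.

\begin{proof}[Proof of Theorem~\ref{exact}]
By Corollary~\ref{length}, each $e_d$ is finite and $p_\kappa(s)=0$ for $s>\kappa+2$. By Theorem~\ref{class}, $N(\kappa,r)=0$ when $r\geq\kappa+3$ and $n\geq16$. Hence $c_\kappa=\sum_sp_\kappa(s)$ is the number of unordered pairs of ends of total defect $\kappa-1$. This is (a).

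If $r=\kappa+2$, the sum in \eqref{sum} is still $c_\kappa$. For $\kappa\geq7$, Proposition~\ref{family} and Theorem~\ref{class} give $N(\kappa,\kappa+2)=\kappa$. The cases $\kappa\in\{4,5,6\}$ are in Table~\ref{values}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{up},
\[F(\kappa,s)\leq(\kappa!)^{1/4}\exp(C\kappa^{1-\theta})\,s^{-s/100}e^{Cs}.\]
Since $\sum_ss^{-s/100}e^{Cs}$ converges, \eqref{sum} gives the upper bound in (a). The lower bound is Proposition~\ref{low} for large $\kappa$. For bounded $\kappa$ it is enough that $\Sigma^\kappa(n)$ is nonempty, which is proved in~\cite{FL}.

For (b), the difference is zero if $r\geq\kappa+3$. So we may assume that $\kappa\geq n/2-1$. By \eqref{sum}, the difference is at most $\sum_{s\geq r}F(\kappa,s)$ in absolute value. For $s\geq r\geq n^{1-\theta}$ we have $s\geq(\kappa+s)^{1-\theta}$, so Theorem~\ref{up} gives
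\[F(\kappa,s)\leq(\kappa!)^{1/4}(e^Cn^{-1/100})^s.\]
Proposition~\ref{low} gives $(\kappa!)^{1/4}\leq n^{O(1)}c_\kappa$. Summing the geometric series, we obtain (b) for all large $n$.
\end{proof}

\end{document}
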